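# The Riemannian Penrose identity with matter density of arbitrary sign, in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bray and Zhang proved a Riemannian Penrose inequality with a matter term for harmonically flat 3-manifolds, assuming either a connected horizon or nonnegative scalar curvature. We prove that their spinorial formula holds, as an identity, on every asymptotically flat spin exterior of dimension $n\ge3$. The scalar curvature may have any sign, the horizon may be disconnected or singular, and harmonic flatness is not needed. We also show, with no spin or curvature hypothesis, that the mass along Bray's conformal flow converges to the Penrose value.

## 1. Introduction

### 1.1 Previous results

Let $m$ be the ADM mass, $R$ the scalar curvature and $A$ the horizon area. Put
$$\omega=|S^{n-1}|,\qquad m_A=\tfrac12(A/\omega)^{\frac{n-2}{n-1}},\qquad p=\tfrac{2(n-1)}{n-2},\qquad 2^*=\tfrac{2n}{n-2}.$$
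The Riemannian Penrose inequality states that $m\ge m_A$ if $R\ge0$. It is due to Huisken–Ilmanen [HI] ($n=3$, connected horizon), Bray [Br] ($n=3$), Bray–Lee [BL] ($n\le7$) and Bi–Zhu [BiZ] (all $n$; see also [O]).

A Penrose inequality *with matter density* has the form
$$m\ge m_A+\frac1{2(n-1)\omega}\int (RQ+P)\,dV \tag{1}$$
with explicit $P,Q\ge0$. The results of this form known to me are all three-dimensional.

* Bray–Khuri [BK] obtain (1) from inverse mean curvature flow, for a connected horizon. Their $Q$ vanishes where the flow jumps.
* Han–Khuri [HK] derive a spinorial formula along the conformal flow, assuming that the required harmonic spinors exist.
* Bray–Zhang [BZ] treat harmonically flat metrics. For a connected horizon they prove (1), with weights built from harmonic functions. For $R\ge0$ they prove (1) with equality, with weights built from spinors. They leave open whether the spinors exist when $R$ changes sign.

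Cecchini–Hirsch–Zeidler [CHZ] prove a Witten-type mass inequality with no sign condition on $R$, but without a horizon term.

### 1.2 Setting

Let $(M^n,g)$, $n\ge3$, be smooth, complete and connected, with one end, on which
$$g_{ij}-\delta_{ij}=O_2(r^{-\tau}),\qquad \tau>\tfrac{n-2}2,\qquad R\in L^1.$$
We may assume $\tau<n-2$. Let $S_r$ be a coordinate sphere and $B_r$ the compact region it encloses.

We identify a set of finite perimeter with the support of its volume measure, and write $\operatorname{Per}_w(E)=\int_{\partial^*E}w\,d\sigma$. A set $E$ is *almost minimizing* if, for fixed $\Lambda,\alpha>0$,
$$\operatorname{Per}(E;B)\le \operatorname{Per}(F;B)+\Lambda\varrho^{n-1+\alpha}$$
whenever $B$ is a ball of small radius $\varrho$ and $F\triangle E\Subset B$.

Fix a nonempty compact almost minimizing set $\Omega$. Call a set *admissible* if it contains $\Omega$ and has finite volume and perimeter. We assume that $\Sigma=\partial\Omega$ is a *horizon*: its regular part is minimal, and $\Omega$ minimizes perimeter among admissible sets. Put $A=\operatorname{Per}(\Omega)$. The horizon is *strict* if $\Omega$ is the only minimizer.

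Every smooth outer-minimizing minimal boundary is a horizon. The interior of $\Omega$ plays no role, so a smooth inner boundary may be filled in, and further ends behind the horizon may be capped off.

For a compact set $E$, let $h_E$ equal $1$ on $E$, be harmonic outside $E$, and tend to $0$ at infinity. A *conformal flow* is an increasing family $(\Omega_t)_{t\ge0}$ of compact admissible sets, with $\Omega_0=\Omega$, that has the following property. Setting
$$h_t=h_{\Omega_t},\qquad u_t=e^{-t}+\int_0^te^{-s}h_s\,ds,\qquad g_t=u_t^{4/(n-2)}g,$$
the set $\Omega_t$ minimizes $\operatorname{Per}_{u_t^p}$ among admissible sets, and the minimum is $A$. Bray's flow, which is used in [BZ], is of this kind.

Write $\Sigma_t=\partial\Omega_t$, $M_t=M\setminus\Omega_t$ and $N_t=M_t\cup\operatorname{reg}\Sigma_t$. Let $m(t)$ be the mass of $g_t$, and put
$$\rho_t=e^{2t/(n-2)},\qquad U_t=e^tu_t .$$
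Unit normals $\nu$ point towards infinity.

### 1.3 Results

**Theorem A.** *A conformal flow exists, and every conformal flow has the following properties.*

1. *For $t>0$, $(N_t,g_t)$ is a smooth connected manifold with minimal boundary. The singular set of $\Sigma_t$ has dimension at most $n-8$.*
2. *There are $\ell,L>0$ with $B_{\ell\rho_t}\subset\Omega_t\subset B_{L\rho_t}$ for all large $t$.*
3. *$m(t)\to m_A$ as $t\to\infty$.*

Existence and part 1 go back to [Br, BL, BiZ]. I include short proofs to show that no curvature condition enters. To my knowledge, convergence was previously known only for harmonically flat ends.

Suppose now that $M_0$ is spin, and fix a unit constant spinor $\psi_\infty$ at infinity. Spinor bundles of conformal metrics are identified isometrically. Under this identification, $\xi$ is harmonic for $w^{4/(n-2)}g$ if and only if $w^{p/2}\xi$ is harmonic for $g$. On $(N_t,g_t)$ consider the two problems
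$$D\psi_t^\pm=0,\qquad i\nu\cdot\psi_t^\pm=\pm\psi_t^\pm\ \text{ on }\partial N_t,\qquad \psi_t^\pm\to\psi_\infty . \tag{2}$$
The function $v_t=(1-h_t)/U_t$ is $g_t$-harmonic on $M_t$, vanishes on $\Sigma_t$ and tends to $1$. Suppressing $t$, set
$$\phi_\pm=\tfrac12(1\pm v_t),\qquad g_\pm=\phi_\pm^{4/(n-2)}g_t,\qquad \theta_\pm=\tfrac12\phi_\pm^{-p/2}(\psi_t^+\pm\psi_t^-).$$
On $M_t$ define
$$Q_t=2\sum_\pm(u_t\phi_\pm)^2|\theta_\pm|^2,\qquad P_t=8\sum_\pm(u_t\phi_\pm)^{2^*}|\nabla^{g_\pm}\theta_\pm|^2_{g_\pm}.$$
Extend both by zero, and let $Q=\int_0^\infty Q_t\,dt$ and $P=\int_0^\infty P_t\,dt$. For $n=3$ these are exactly the spinorial weights of [BZ].

**Theorem B.** *Let $n\ge3$ and let $M_0$ be spin. No sign is assumed for $R$. For every conformal flow and every $t>0$, each problem (2) has a unique bounded smooth solution. The function $Q$ is bounded and tends to $1$ at infinity, $P$ is integrable, and*
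$$m=\frac12\Big(\frac A\omega\Big)^{\frac{n-2}{n-1}}+\frac1{2(n-1)\omega}\int_{M_0}(RQ+P)\,dV. \tag{3}$$
*If the horizon is strict, then $Q>0$ almost everywhere on $M_0$. In that case $P=0$ almost everywhere if and only if $(M_0,g)$ is the Schwarzschild exterior with horizon area $A$.*

In dimension three, an outermost minimal surface is a strict horizon, and its exterior is $\mathbb R^3$ minus finitely many balls [HI, Lemma 4.1], hence spin. So Theorem B removes from [BZ] the connectedness of the horizon, the sign of $R$, harmonic flatness and the restriction $n=3$, all at once. I do not prove (3) for non-spin exteriors.

The metrics $g_\pm$ come from [BM, Br], and the rescaling in Section 6 follows the plan of [BL]. The boundary conditions in (2) are the MIT bag conditions. On compact smooth manifolds they are known to make $D$ invertible, by Green's formula and unique continuation [BW, HMR]. The main work here is to carry that mechanism to singular noncompact exteriors, with bounds uniform in $t$.

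## 2. The conformal flow

Fix $r_0\ge 1$ large with $\Omega\subset B_{r_0}$, and set $r=r_0$ on $B_{r_0}$. We use the following standard facts on almost minimizing sets ([Ta, Bo, Si]; for (G2) see also [Gi, Theorem 15.5]). Hölder exponents may decrease from line to line.

* **(G1)** Two-sided volume density estimates hold. The boundary is a $C^{1,\alpha}$ hypersurface outside a closed set of dimension at most $n-8$.
* **(G2)** A boundary point at which a tangent cone lies in a half-space is regular.
* **(G3)** With fixed constants, the class is locally compact in $L^1$, and $L^1$ convergence implies local Hausdorff convergence. Near a regular point of the limit, the converging boundaries are eventually graphs with uniform $C^{1,\alpha}$ bounds.

**Lemma 1.** *Let $w$ be continuous with $0<\inf w\le\sup w<\infty$. Then $\operatorname{Per}_w$ has an admissible minimizer, and every minimizer $E$ has the following properties.*

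*(a) Let $B=B(x,\varrho)$ be disjoint from $\Omega$, and be either small or a coordinate ball with $\varrho\le r(x)/2$. If $x\in E$, then $|E\cap B|\ge c\varrho^n$. If $x\in\partial E$, then also $|B\setminus E|\ge c\varrho^n$ and $\operatorname{Per}(E;B)\ge c\varrho^{n-1}$. Here $c$ depends only on $g$ and $\sup_Bw/\inf_Bw$.*

*(b) $E$ lies in a fixed $B_a$, and $|E\cap B(x,\varrho)|\ge c\varrho^n$ for all $x\in E$ and small $\varrho$. The constants depend only on $g$, $\Omega$ and $\sup w/\inf w$.*

*(c) $M\setminus E$ is connected.*

*Proof.* The manifold satisfies the isoperimetric inequality $|F|^{(n-1)/n}\le C\operatorname{Per}(F)$. So minimizing sequences have bounded volume, and the direct method applies.

(a) Compare $E$ with $E\setminus B(x,s)$ and with $E\cup B(x,s)$. This gives $\mu^{(n-1)/n}\le C\mu'$ for $\mu(s)=|E\cap B(x,s)|$ and for $\mu(s)=|B(x,s)\setminus E|$. Integrate, and then use the relative isoperimetric inequality.

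(b) A distant point $x\in E$ forces $|E|\ge c\,r(x)^n$, which bounds $r(x)$. If $B(x,\varrho/2)$ misses $\Omega$, the density estimate follows from (a). Otherwise it follows from that of $\Omega$.

(c) Let $W$ be a bounded component of $M\setminus E$. By (a) and (G1), $\mathcal H^{n-1}(\partial W)<\infty$, so $W$ has finite perimeter. At a point of $\partial^*W$, the set $E$ has positive lower density and upper density at most $1/2$. Hence $\partial^*W\subset\partial^*E$ up to a null set. Then $\operatorname{Per}_w(E\cup W)=\operatorname{Per}_w(E)-\operatorname{Per}_w(W)$, which contradicts minimality. ∎

For $r\ge r_0$, the function $r^{2-n}(1-r^{-\tau/2})$ is superharmonic and $r^{2-n}(1+r^{-\tau/2})$ is subharmonic. In particular,
$$h_E\le C(a/r)^{n-2}\qquad\text{if }E\subset B_a,\ a\ge r_0. \tag{4}$$
Consider a family of sets satisfying (b) with fixed constants. The boundary Hölder estimate under a measure density condition [GT, §8.10] makes the functions $h_E$ uniformly Hölder. By (4) they are precompact in the uniform norm. In such a family, $L^1$ convergence implies Hausdorff convergence, and hence uniform convergence of $h_E$.

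**Proposition 2.** *A conformal flow exists.*

*Proof.* We use Bray's time discretization. Fix $\varepsilon>0$. Let $E_0=\Omega$, $w_0=1$, and
$$w_{k+1}=w_k-(e^{-k\varepsilon}-e^{-(k+1)\varepsilon})(1-h_{E_k}),$$
so that $e^{-k\varepsilon}\le w_k\le1$. Write $\operatorname{Per}_k=\operatorname{Per}_{w_k^p}$.

Suppose $E_k$ minimizes $\operatorname{Per}_k$, and let $F$ minimize $\operatorname{Per}_{k+1}$. The two weights agree on $E_k$, so $\operatorname{Per}_{k+1}(F\cap E_k)\ge\operatorname{Per}_{k+1}(E_k)$. By submodularity of perimeter, $E_{k+1}:=F\cup E_k$ also minimizes $\operatorname{Per}_{k+1}$.

Let $A_k=\operatorname{Per}_k(E_k)$ and consider indices with $k\varepsilon\le T$. Since $h_{E_{k+1}}=1$ on $\partial E_{k+1}$,
$$0\le A_k-A_{k+1}\le\operatorname{Per}_k(E_{k+1})-\operatorname{Per}_{k+1}(E_{k+1})\le C_T\,\varepsilon\,\|h_{E_{k+1}}-h_{E_k}\|_\infty .$$
The functions $h_{E_k}$ increase with $k$ and lie in a compact set independent of $\varepsilon$. Those for which the last norm exceeds $\delta$ are $\delta$-separated, so there are at most $N(\delta,T)$ of them. Therefore
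$$0\le A-A_k\le C_T\big(T\delta+\varepsilon N(\delta,T)\big),$$
and $A_k\to A$ uniformly as $\varepsilon\to0$.

By Helly's selection argument for monotone families, there is a sequence $\varepsilon\to0$ along which $E_{\lfloor t/\varepsilon\rfloor}\to\Omega_t$ in $L^1$ for every $t$. The potentials converge uniformly for each $t$. By dominated convergence, $w_{\lfloor t/\varepsilon\rfloor}\to u_t$ uniformly. Lower semicontinuity now gives $\operatorname{Per}_{u_t^p}(\Omega_t)\le A\le\operatorname{Per}_{u_t^p}(F)$ for every admissible $F$. ∎

From now on, fix any conformal flow.

**Proposition 3.** *Theorem A(1) holds, and $N_t\subset M_0$ for $t>0$.*

*Proof.* The functions $u_s$, $s\le t$, are uniformly Hölder and bounded below. Let $F\triangle\Omega_s\Subset B$, where $B$ has small radius $\varrho$. Submodularity and the almost minimality of $\Omega$ give
$$\operatorname{Per}(F\cup\Omega;B)\le\operatorname{Per}(F;B)+C\varrho^{n-1+\alpha}.$$
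Minimality of $\Omega_s$ gives $\operatorname{Per}(\Omega_s;B)\le(1+C\varrho^\alpha)\operatorname{Per}(F\cup\Omega;B)$ and $\operatorname{Per}(\Omega_s;B)\le C\varrho^{n-1}$. So the sets $\Omega_s$, $s\le t$, are uniformly almost minimizing, and (G1) bounds their singular sets. Connectedness is Lemma 1(c).

Let $x\in\operatorname{reg}\Sigma_t$. Any set in the $L^1$-closure of $\{\Omega_s\}_{s\le t}$ lies in $\Omega_t$. By (G2), it either misses $x$ or is regular at $x$, with the same tangent plane as $\Sigma_t$. By (G3) and compactness, there is a coordinate ball about $x$ in which each $\Omega_s$, $s\le t$, is either empty or the subgraph of a function $f_s$, with uniform $C^{1,\alpha}$ bounds. We work in this ball and shrink it as needed.

Boundary estimates [GT, §8.11] bound $h_s$ in $C^{1,\alpha}(\overline{M_s})$ uniformly in $s$. The domains are nested, so the same holds for $u_s$. Below, gradients on $\Sigma_s$ are taken from outside.

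Since $\partial_\nu h_s\le0$, a $C^{1,\alpha}$ extension of $h_s|_{\overline{M_s}}$ is at least $1-C\operatorname{dist}(\cdot,\Sigma_s)^{1+\alpha}$ on $\Omega_s$. Hence
$$h_s(z')\le h_s(z)+dh_s(z)(z'-z)+C|z'-z|^{1+\alpha}$$
for $z\in\overline{M_s}$ and *all* nearby $z'$. Integration in $s$ gives the same bound for $u_s$.

This upper bound suffices to take one-sided first variations of $\operatorname{Per}_{u_s^p}$. It yields, weakly on $\Sigma_s$,
$$H_g+p\,\partial_\nu\log u_s\ge0,\qquad\text{with equality off }\Sigma. \tag{5}$$

Suppose $s>0$ and $z\in\Sigma_s\cap\Sigma$ lies in our ball. Then $u_s(z)=1$, while $u_s<1$ is harmonic on $M_s$. Hopf's lemma in $C^{1,\alpha}$ domains [AN] gives $\partial_\nu u_s(z)<0$. So $H_g\ge c>0$ weakly near $z$. As $\Sigma$ is minimal, $f_s-f_0\ge0$ is a strict weak supersolution of a linear uniformly elliptic equation with bounded coefficients. It has an interior zero, which contradicts the weak Harnack inequality [GT, Theorem 8.18].

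Thus equality holds in (5) for $0<s\le t$; that is, $\Sigma_s$ is $g_s$-minimal. Uniform $C^{k,\alpha}$ bounds on all the $\Sigma_s$ give such bounds for $h_s$ and $u_s$ on $\overline{M_s}$. Then (5) gives uniform $C^{k+1,\alpha}$ bounds on the $\Sigma_s$. Smoothness follows by induction. ∎

## 3. The size of the horizons

From here on, $c$ and $C$ are independent of $t$ unless stated otherwise. We have
$$U_t=1+\int_0^te^{t-s}h_s\,ds,\qquad \operatorname{Per}_{U_t^p}(\Omega_t)=A\rho_t^{n-1},\qquad g_t=U_t^{4/(n-2)}\rho_t^{-2}g .$$

**Proposition 4.** *Theorem A(2) holds. Moreover, for all $t\ge0$ we have $\Omega_t\subset B_{L\rho_t}$ and*
$$h_t\asymp\min\{1,(\rho_t/r)^{n-2}\}. \tag{6}$$

*Proof.* Let $a(t)=\max_{\Omega_t}r$.

*Step 1: $a(t)\le L\rho_t$.* Since $U_t\ge1$, the isoperimetric inequality gives $|\Omega_t|\le C\rho_t^n$. Let $L\ge4r_0$, and suppose the claim holds for all $s\le t-1$. By (4), on $\{r\ge L\rho_t/2\}$ we have
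$$U_t\le e+C\int_0^{\max(t-1,0)}e^{t-s}e^{-2(t-s)}ds\le C,$$
with $C$ independent of $L$. If $a(t)>L\rho_t$, Lemma 1(a) gives $|\Omega_t|\ge c(L\rho_t)^n$. This is impossible for large $L$. Induction on $\lfloor t\rfloor$ proves the claim. It follows that
$$U_t\le1+C(\rho_t/r)^{n-2}. \tag{7}$$

*Step 2: $a(t)\ge c\rho_t$.* Let $\delta=(a(t)/\rho_t)^{n-2}$ and assume $\delta\le1$. For $s\le t$ we have $(a(s)/\rho_t)^{n-2}\le\min\{\delta,Ce^{-2(t-s)}\}$. So (4) gives
$$U_t\le1+C\sqrt\delta\,(\rho_t/r)^{n-2}.$$
Choose $r\ge a(t)$ with $(r/\rho_t)^{n-2}=\sqrt\delta$. Comparison with $B_r$ gives $A\rho_t^{n-1}\le Cr^{n-1}$, so $\delta\ge c$.

*Step 3: proof of (6).* The upper bound follows from (4). For bounded $t$, the lower bound follows from $h_t\ge h_0$ and the subharmonic barrier.

For large $t$, take $x\in\Omega_t$ with $r(x)=a(t)$. By (7), Step 2 and Lemma 1(a), $|\Omega_t\cap B(x,a(t)/4)|\ge c\,a(t)^n$. The function $h_t$ is superharmonic, so the weak Harnack inequality on an annulus gives $h_t\ge c$ on $S_{a(t)}$. The minimum principle inside this sphere and the subharmonic barrier outside it give (6).

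*Step 4: the inner ball.* Inserting (6) in the formula for $U_t$ gives
$$U_t\asymp(\rho_t/r)^{(n-2)/2},\quad\text{that is,}\quad u_t^p\asymp r^{1-n},\qquad\text{for } r_0\le r\le2L\rho_t .$$
So $g_t$ is uniformly comparable to a cylinder in this region.

Put $\varrho_j=4^{-j}a(t)$. Suppose $\varrho_j>2r_0$ and $\Sigma_t$ meets $S_{\varrho_j}$. By Lemma 1(a), $\Sigma_t$ then has $g_t$-area at least $c$ in $\{\varrho_j/2<r<2\varrho_j\}$. These annuli are disjoint and the total area is $A$. Hence, for large $t$, some $S_{\varrho_j}$ with $1\le j\le A/c+1$ misses $\Sigma_t$.

If this sphere lay in $M_t$, then $\Omega_t\cap B_{\varrho_j}$ would be admissible with smaller weighted perimeter. So it lies in $\Omega_t$. Since $M_t$ is connected, $B_{\varrho_j}\subset\Omega_t$. ∎

We record some consequences. Use the coordinates $y=x/\rho_t$ on the end, and let $K=|R_{g_t}|/4$. On $M_t$ we have $1\le U_t\le C$ and $R_{g_t}=u_t^{-4/(n-2)}R$. Hence, with norms taken in $(M_t,g_t)$,
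$$\|K\|_\infty\le C,\qquad\|K\|_1\le Ce^{-2t}. \tag{8}$$
By (7) and Schauder estimates, $g_t-\delta=O_2(|y|^{-\tau})$ on $\{|y|\ge2L\}$, uniformly in $t$. By (6),
$$\phi_+\ge\tfrac12,\qquad\phi_-\ge\frac{h_t}{2U_t}\ge c\min\{1,|y|^{2-n}\}. \tag{9}$$

Let $F\subset M_t$ be bounded with finite perimeter. Comparing $\Omega_t$ with $\Omega_t\cup F$ gives $|\partial^*F\cap\Sigma_t|_{g_t}\le|\partial^*F\cap M_t|_{g_t}$. The scale-invariant isoperimetric inequality of $g$ and the coarea formula then give
$$\|f\|_{2^*}\le C\|\nabla f\|_2\qquad\text{on }(N_t,g_t) \tag{10}$$
for compactly supported Lipschitz $f$. These functions need not vanish on $\partial N_t$.

Finally, the singular set of $\Sigma_t$ is empty for $n\le7$ and is $\mathcal H^{n-6}$-null for $n\ge8$. Cover it by finitely many balls with $\sum\varrho_i^{n-6}$ small. This gives Lipschitz cutoffs $0\le\chi_j\le1$ that vanish near the singular set, equal $1$ outside its $1/j$-neighbourhood, and satisfy
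$$\|\nabla\chi_j\|_6\to0. \tag{11}$$

## 4. Harmonic spinors

In Sections 4–6 we assume either that $M_0$ is spin and $t>T_0:=0$, or that $t>T_0$ with $T_0$ large. In the second case $N_t$ lies in the end, which is spin. Norms and operators refer to $g_t$ unless indicated.

Along $\partial N_t$ let $\mathcal B=\nabla_\nu+\nu\cdot D=\sum_{a<n}\nu\cdot e_a\cdot\nabla_{e_a}$. The Clifford relations give $\mathcal B\nu+\nu\mathcal B=-H\nu=0$. Since $i\nu$ is a Hermitian involution,
$$\langle\mathcal B\xi,\xi\rangle=0\qquad\text{if }i\nu\cdot\xi=\pm\xi\text{ along }\partial N_t. \tag{12}$$
Call $\xi$ an *MIT spinor* if it is smooth and harmonic on $N_t$ and satisfies one of these two conditions on all of $\partial N_t$. The Lichnerowicz formula and (12) then give
$$\Delta|\xi|^2=2|\nabla\xi|^2+\tfrac12R_{g_t}|\xi|^2,\qquad\partial_\nu|\xi|^2=0. \tag{13}$$

**Lemma 5.** *Let $\xi$ be an MIT spinor that is square integrable on bounded sets.*

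*(a) On bounded sets, $\xi$ is bounded and $\nabla\xi\in L^2$.*

*(b) If $|\xi|\to a$ at infinity, then $\sup|\xi|\le a+C\|K\xi\|_1^{2/n}\|K\xi\|_\infty^{1-2/n}$.*

*Proof.* (a) By (13), $f=(1+|\xi|^2)^{1/2}$ satisfies $\Delta f\ge-Kf$ and $\partial_\nu f=0$. Let $\eta$ be a cutoff with bounded support. For $\beta\ge0$ and $k\ge1$ put
$$\eta_j=\chi_j\eta,\qquad z=f^{2/3}\min(f,k)^\beta.$$
Test the inequality with $\eta_j^2f^{1/3}\min(f,k)^{2\beta}$. The result is
$$\tfrac13\int\eta_j^2z^2|\nabla\log f|^2\le2\int\eta_j|\nabla\eta_j|z^2|\nabla\log f|+\int K\eta_j^2z^2 .$$
Since $|\nabla z|\le(1+\beta)z|\nabla\log f|$, inequality (10) gives
$$\|\eta_jz\|_{2^*}^2\le C(1+\beta)^2\int(|\nabla\eta_j|^2+\eta_j^2)z^2 .$$
By Hölder's inequality and (11),
$$\int\eta^2|\nabla\chi_j|^2z^2\le k^{2\beta}\|\nabla\chi_j\|_6^2\,\|f\|_{L^2(\operatorname{supp}\eta)}^{4/3}\to0 .$$
Let $j\to\infty$ and then $k\to\infty$. We obtain
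$$\|\eta f^{2/3+\beta}\|_{2^*}^2\le C(1+\beta)^2\int(|\nabla\eta|^2+\eta^2)f^{4/3+2\beta}.$$
Moser iteration starting from $\beta=1/3$ shows that $f$ is bounded on bounded sets. Testing (13) with $\eta_j^2$ then bounds $\int\eta^2|\nabla\xi|^2$.

(b) Now let $f=|\xi|$ and $F=Kf$. By (13), (a) and (11), we have $\int\langle\nabla f,\nabla\zeta\rangle\le\int F\zeta$ for every bounded $\zeta\ge0$ in $W^{1,2}$ with bounded support. Inequality (10) also holds for such $\zeta$.

Put $\mu(s)=|\{f>s\}|$ for $s>a$, and let $d>0$. The test function $\min\{(f-a-d)_+,d\}$ gives
$$\mu(a+2d)\le C(\|F\|_1/d)^{n/(n-2)}.$$
The test function $(f-s)_+$ gives $(s'-s)\mu(s')^{1/2^*}\le C\|F\|_\infty\mu(s)^{1-1/2^*}$ for $s'>s$. Stampacchia's iteration turns this into $\sup f\le s+C\|F\|_\infty\mu(s)^{2/n}$. Take $s=a+2d$ and optimize in $d$. ∎

**Lemma 6.** *Let $\xi$ be a smooth spinor on the end. There is $L_1>2L$ such that the following hold for all $t\ge0$.*

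*(a) Suppose $\xi$ lies in $L^2$ or $L^{2^*}$. If $D\xi=O_1(|y|^{-1-\tau})$, then $\xi=O_1(|y|^{-\tau})$. If $D\xi=0$, then $\xi=O_1(|y|^{1-n})$.*

*(b) If $D\xi=0$ on $\{|y|\ge L_1\}$ and $\xi\to0$, then $|\xi|\le C|y|^{2-n}\sup_{|y|=L_1}|\xi|$ there.*

*Proof.* (a) Scaled interior estimates give $\xi=O_1(|y|^{-\gamma})$ with $\gamma=(n-2)/2$. Cut $\xi$ off so that it is defined on $\mathbb R^n$. The Euclidean Dirac operator satisfies $D_0\xi=D\xi+O(|y|^{-1-\tau-\gamma})$ at infinity. A decaying spinor is the convolution of $D_0\xi$ with a kernel of size $|y|^{1-n}$. This convolution maps $O(|y|^{-1-\beta})$ to $O(|y|^{-\min(\beta,n-1)})$ for $0<\beta\ne n-1$. Finitely many iterations, with interior estimates for the derivative, give both claims.

(b) The function $|\xi|$ is a subsolution of $\Delta+K$. For large $L_1$, both $|y|^{2-n}(1-|y|^{-\tau/2})$ and $1+|y|^{-\tau/2}$ are positive supersolutions on $\{|y|\ge L_1\}$. The second makes the maximum principle valid, and the first is the barrier. ∎

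For a harmonic spinor $\xi$, the real 1-form $X\mapsto\langle iX\cdot\xi,\xi\rangle$ is divergence free. So the flux
$$\mathcal F(\xi)=\int_{S_r}\langle i\nu\cdot\xi,\xi\rangle\,d\sigma$$
is independent of large $r$. It is also conformally invariant. For $\xi$ as in Lemma 5, the divergence theorem with the cutoffs (11) gives
$$\mathcal F(\xi)=\pm\int_{\partial N_t}|\xi|^2d\sigma, \tag{14}$$
where the sign is that of the boundary condition.

Let $\hat\xi=u_t^{p/2}\xi$ on $M_t$, extended by zero. It is $g$-harmonic on $M_t$. Green's formula and (14) give, for compactly supported test spinors $\zeta$,
$$\Big|\int\langle\hat\xi,D_g\zeta\rangle\,dV_g\Big|\le|\mathcal F(\xi)|^{1/2}\,\|\zeta\|_{L^2(\Sigma_t,g)}. \tag{15}$$
This estimate takes the place of the hypothesis $R\ge0$. We combine it with unique continuation: on a connected manifold, the zero set of a nonzero harmonic spinor has measure zero [Bä].

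**Lemma 7.** *An MIT spinor in $L^2$ or $L^{2^*}$ vanishes.*

*Proof.* Its flux is zero by Lemma 6(a). By (15), $\hat\xi$ is weakly harmonic, hence smooth, across a regular point of $\Sigma_t$. It vanishes on one side, and $M_t$ is connected. ∎

Let $\Psi=\chi(|y|)\psi_\infty$, where $\chi$ is a fixed cutoff that vanishes for $|y|\le2L$ and equals $1$ for $|y|\ge3L$. Since $2\tau>n-2$, we have $\|\nabla\Psi\|_2\le C$.

**Proposition 8.** *Each problem (2) has a unique bounded smooth solution. It satisfies $\psi_t^\pm-\psi_\infty=O_1(|y|^{-\tau})$ and*
$$\sup|\psi_t^\pm|+\|\psi_t^\pm-\Psi\|_{2^*}\le C. \tag{16}$$
*The functions $P_t(x)$ and $Q_t(x)$ are jointly measurable.*

*Proof. Existence.* Fix a sign. Let $\mathcal H$ be the completion, in the norm $\|\nabla\xi\|_2$, of the smooth compactly supported spinors on $N_t$ that satisfy the boundary condition. By (10) and Kato's inequality, $\mathcal H\subset L^{2^*}$. By (12) and the Lichnerowicz formula,
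$$\|\nabla\xi\|_2^2\le\|D\xi\|_2^2+\int K|\xi|^2\qquad(\xi\in\mathcal H). \tag{17}$$
Since $K\in L^{n/2}$, Rellich's theorem and (10) show that $\xi\mapsto K^{1/2}\xi$ is compact from $\mathcal H$ to $L^2$. So $D:\mathcal H\to L^2$ has closed range.

The two MIT conditions are local, elliptic and adjoint to each other. Weak solutions with smooth data are therefore smooth up to $\partial N_t$ [BB, §7]. An element of $L^2$ orthogonal to the range is thus an MIT spinor of the opposite sign, and it vanishes by Lemma 7. Hence $D$ is onto.

Solve $D\xi=-D\Psi$ in $\mathcal H$ and put $\psi_t=\Psi+\xi$. Lemmas 5(a) and 6(a) give boundedness and the asymptotics. Lemmas 6(b) and 7 give uniqueness. Since $\sup|\psi_t|\ge1$, (8), (10) and (17) give
$$\|\psi_t-\Psi\|_{2^*}\le C\sup|\psi_t|. \tag{18}$$

*The bound for large $t$.* Lemma 5(b) and (8) give $\sup|\psi_t|\le1+Ce^{-4t/n}\sup|\psi_t|$. So $\sup|\psi_t|\le2$ for all $t\ge T$, for some $T$. In the non-spin case we take $T_0\ge T$.

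*The bound for $0<t\le T$.* Suppose that $\lambda_j=\sup|\psi_{t_j}|\to\infty$ with $t_j\le T$, and let $\xi_j=\psi_{t_j}/\lambda_j$. Let $W$ be the union of $M_0$ and a small ball about a regular point of $\Sigma$. It is connected, and the spin structure extends to it.

After passing to a subsequence, $\Omega_{t_j}\to E$ in $L^1$ and in the Hausdorff sense. By interior estimates, the uniformly bounded spinors $\hat\xi_j$ subconverge, smoothly off $E$ and almost everywhere on $W$, to a spinor $\hat\xi$ that vanishes on $E\cap W$.

By (18) and Fatou's lemma, $\hat\xi\in L^{2^*}$. Its flux vanishes by Lemma 6(a). Evaluating on a fixed large sphere, we get $\mathcal F(\xi_j)\to0$. The $g$-areas of the $\Sigma_{t_j}$ are bounded, so (15) shows that $\hat\xi$ is $g$-harmonic on all of $W$. It vanishes on $W\cap\Omega$, and hence everywhere.

Since $R\in L^1$, dominated convergence gives $\|K\xi_j\|_1\to0$. Lemma 5(b) now gives $1\le\lambda_j^{-1}+o(1)$, a contradiction. Together with (18), this proves (16).

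*Measurability.* The map $s\mapsto\Omega_s$ is $L^1$-continuous outside a countable set. Let $t$ be a point of continuity and let $s_j\to t$. By (16), a subsequence of $\psi_{s_j}$ converges locally smoothly on $M_t$ to a bounded harmonic spinor $\psi$ with $\psi-\Psi\in L^{2^*}$.

Near a regular point, $\Sigma_{s_j}\to\Sigma_t$ in $C^1$ by (G3). Let $\zeta$ be supported there and satisfy the opposite MIT condition on $\Sigma_t$. Then
$$\int\langle\hat\psi_{s_j},D_g\zeta\rangle\,dV_g=\int_{\Sigma_{s_j}}\langle\nu\cdot\hat\psi_{s_j},\zeta\rangle\,d\sigma_g\to0,$$
because the eigenspaces of $i\nu$ are orthogonal. So $\psi$ solves the boundary problem weakly, hence smoothly, and $\psi=\psi_t$ by Lemma 7. Thus $P_s(x)$ and $Q_s(x)$ are jointly continuous at $(t,x)$ for every such $t$ and every $x\in M_t$. This gives measurability. ∎

Lemma 6(b) and (16) give $|\psi_t^+-\psi_t^-|\le C\min\{1,|y|^{2-n}\}$. We also have
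$$\phi_\pm^2|\theta_\pm|^2=\tfrac14\phi_\pm^{-2/(n-2)}|\psi_t^+\pm\psi_t^-|^2.$$
Combining these with (9), we obtain
$$0\le Q_t\le Ce^{-2t}. \tag{19}$$
For fixed $t$, Lemma 6(a) gives $\psi_t^+-\psi_t^-=O_1(r^{1-n})$. Consequently, as $r\to\infty$,
$$|\theta_-|^2=O_1(1),\qquad Q_t\to2e^{-2t}. \tag{20}$$

## 5. The derivative of the mass

**Proposition 9.** *The function $m(t)$ is locally Lipschitz on $[0,\infty)$ and bounded. For almost every $t>T_0$,*
$$-2(n-1)\omega\,m'(t)=\int_{M_t}(RQ_t+P_t)\,dV_g. \tag{21}$$

*Proof.* Let $c_t$ and $b_t$ be the $g$-fluxes of $-\nabla h_t$ and $-\nabla U_t$ through a large sphere, divided by $(n-2)\omega$. Then $0\le c_t\le Ce^{2t}$ by (6), and $b_t=\int_0^te^{t-s}c_s\,ds$. The conformal change and scaling laws for the mass give
$$m(t)=e^{-2t}(m+2b_t). \tag{22}$$
This is locally Lipschitz and bounded. The $g_t$-flux of $\nabla v_t$, normalized in the same way, is $\kappa_t=e^{-2t}(b_t+c_t)$. Differentiating (22) gives $m'(t)=-2(m(t)-\kappa_t)$ almost everywhere.

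On $(N_t,g_t)$ consider the vector field
$$X=\sum_\pm\phi_\pm^2\nabla|\theta_\pm|^2 .$$
The spinor $\theta_\pm$ is $g_\pm$-harmonic. The function $u_t\phi_\pm$ is $g$-harmonic, so $R_{g_\pm}dV_{g_\pm}=R\,(u_t\phi_\pm)^2dV_g$. The Lichnerowicz formula for $g_\pm$ therefore gives
$$\operatorname{div}X\,dV_{g_t}=\sum_\pm\Delta_{g_\pm}|\theta_\pm|^2\,dV_{g_\pm}=\tfrac14(RQ_t+P_t)\,dV_g .$$
We compute the three boundary contributions.

*The regular boundary.* Here $\phi_\pm=\frac12$ and $\partial_\nu\phi_+=-\partial_\nu\phi_-$. Also $\psi^+\perp\psi^-$, so $|\psi^++\psi^-|=|\psi^+-\psi^-|$. The terms containing $\partial_\nu\phi_\pm$ therefore cancel. What remains of $\langle X,\nu\rangle$ is a multiple of $\partial_\nu(|\psi^+|^2+|\psi^-|^2)$, which vanishes by (13).

*The singular set.* The potentials $h_s$, $s\le t$, have bounded Dirichlet energy, so $\nabla v_t\in L^2$. With Lemma 5(a) and (9), this shows that $X\in L^2$ on bounded sets. Hence $\int\langle X,\nabla\chi_j\rangle\to0$.

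*Infinity.* By (20), the minus term has flux $O(r^{2-n})$ through $S_r$. With $\psi=\frac12(\psi^++\psi^-)$, the plus term is
$$\phi_+^{2-p}\nabla|\psi|^2-p\,\phi_+^{1-p}|\psi|^2\nabla\phi_+ .$$
Witten's boundary computation ([W]; [Ba, §6]) states that $\int_{S_r}\partial_\nu|\psi|^2\to(n-1)\omega\,m(t)$ for any harmonic spinor $\psi=\psi_\infty+O_1(r^{-\tau})$ on the end. The flux of the second summand tends to $-\frac p2(n-2)\omega\kappa_t=-(n-1)\omega\kappa_t$.

Since $RQ_t$ is integrable and $P_t\ge0$, the divergence theorem and Fatou's lemma show that $P_t$ is integrable. Passing to the limit then gives
$$\tfrac14\int(RQ_t+P_t)\,dV_g=(n-1)\omega\,(m(t)-\kappa_t),$$
which is (21). ∎

By (19), $\int_{T_0}^\infty\!\int|R|Q_t<\infty$. Since $m(t)$ is bounded and $P_t\ge0$, integration of (21) shows that
$$\int_{T_0}^\infty\!\!\int P_t\,dV_g\,dt<\infty\qquad\text{and}\qquad m_\infty=\lim_{t\to\infty}m(t)\ \text{ exists}. \tag{23}$$

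## 6. The limit of the mass

We show that $m_\infty=m_A$, which completes the proof of Theorem A. By (23), choose $t_j\to\infty$ with $\int P_{t_j}\,dV_g\to0$. In the coordinates $y=x/\rho_{t_j}$, the metrics $\rho_{t_j}^{-2}g$ converge to $\delta$ in $C^2_{\rm loc}(\mathbb R^n\setminus\{0\})$.

**The limit set.** The rescaled sets $\Omega_s/\rho_s$ lie between two fixed balls for large $s$. By (7) and Lemma 1(a), they satisfy uniform density estimates. So $h_s$ is uniformly Hölder at scale $\rho_s$.

On $\{|y|\ge\ell/2\}$, the times $s\le t-k$ contribute at most $Ce^{-k}$ to $U_t$, by (6). Hence the functions $U_{t_j}$ are equicontinuous there. After passing to a subsequence:

* the rescaled sets $\Omega_{t_j}$, with their cores replaced by the ball $\{|y|\le\ell\}$, converge to a compact set $E$ in $L^1$ and in the Hausdorff sense;
* $U_{t_j}\to U$ and $h_{t_j}\to h$ uniformly on $\{|y|\ge\ell/2\}$.

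Here $h$ is the Euclidean potential of $E$. The function $U\ge1$ is harmonic on $W=\mathbb R^n\setminus E$ and tends to $1$.

As in Proposition 2, $E$ minimizes $\operatorname{Per}_{U^p}$ among bounded sets containing $\{|y|\le\ell\}$, and $\operatorname{Per}_{U^p}(E)=A$. The proof of Lemma 1(c) shows that $W$ is connected.

**The limit spinors.** By (16), we may assume that $\psi_{t_j}^\pm\to\psi^\pm$ in $C^1_{\rm loc}(W)$, with $\psi^\pm-\Psi\in L^{2^*}$. By definition,
$$\int P_t\,dV_g=8\sum_\pm\int|\nabla^{g_\pm}\theta_\pm|^2\,dV_{g_\pm}.$$
So the limits $\theta_\pm$ are parallel for the metrics
$$F_\pm^{4/(n-2)}\delta,\qquad F_\pm=\tfrac12\big(U\pm(1-h)\big)>0 .$$
We have $\theta_+\ne0$, because $\Psi\notin L^{2^*}$.

Suppose $\theta_-=0$. Then $\psi^+=\psi^-$, so $\mathcal F(\psi_{t_j}^+)-\mathcal F(\psi_{t_j}^-)\to0$. By (14) these two fluxes have opposite signs, so both tend to zero. Apply (15) with $(\rho_{t_j}^{-2}g,U_{t_j})$ in place of $(g,u_{t_j})$; the areas of $\Sigma_{t_j}$ in these metrics are at most $A$. It follows that the zero extension of $U^{p/2}\psi^+$ is harmonic on $\mathbb R^n\setminus\{0\}$. It vanishes near $0$, so $\psi^+=0$, a contradiction. Hence $\theta_-\ne0$.

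**Identification of the limit.** A metric with a nonzero parallel spinor is Ricci-flat. Recall that
$$\operatorname{Ric}(w^{-2}\gamma)=\operatorname{Ric}(\gamma)+(n-2)\frac{\nabla^2w}{w}+\Big(\frac{\Delta w}{w}-(n-1)\frac{|\nabla w|^2}{w^2}\Big)\gamma .$$
Suppose $\gamma$ and $w^{-2}\gamma$ are both Ricci-flat on a connected manifold. Then
$$\nabla^2w=\lambda\gamma,\qquad|\nabla w|^2=2\lambda w, \tag{24}$$
and differentiating the second equation shows that $\lambda$ is constant. For $\gamma=\delta$, this means that $w$ is constant or $w=\frac\lambda2|y-y_0|^2$.

Apply this to $w=F_\pm^{-2/(n-2)}$. Since $F_+\to1$, we get $F_+\equiv1$. Thus $U=1+h$ and $F_-=h$ on $W$. Since $h\to0$, we get $h=(\varrho/|y-y_0|)^{n-2}$ on $W$ for some $\varrho>0$.

Now $h<1$ on $W$ and $h=1$ on $\partial W$. So $W=\{|y-y_0|>\varrho\}$, and $U=2$ on $\partial W$. Therefore
$$A=2^p\omega\varrho^{n-1},\qquad\text{that is,}\qquad m_A=2\varrho^{n-2}.$$
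Finally, $e^{-2t_j}b_{t_j}$ is the normalized flux of $-\nabla U_{t_j}$ through $\{|y|=L_1\}$ in the metric $\rho_{t_j}^{-2}g$. It tends to $\varrho^{n-2}$. By (22), $m_\infty=2\varrho^{n-2}=m_A$. ∎

## 7. Proof of Theorem B

Here $T_0=0$. Proposition 8 gives the spinors. Integrate (21) over $(0,\infty)$ and use $m(0)=m$ and $m_\infty=m_A$. By (19) and (23), Fubini's theorem applies. This gives (3) and $P\in L^1$.

By (19), $Q$ is bounded. By (20) and dominated convergence, $Q\to\int_0^\infty2e^{-2t}dt=1$ at infinity.

**Positivity.** Suppose the horizon is strict. As $t\downarrow0$, the sets $\Omega_t$ converge to an admissible set of perimeter at most $A$, which must be $\Omega$. The convergence is also Hausdorff, so $\bigcup_{t>0}M_t=M_0$. For each $t$, the nonzero harmonic spinor $\theta_+$ vanishes only on a null subset of $M_t$. By Fubini's theorem, $Q>0$ almost everywhere on $M_0$.

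**Rigidity.** Suppose in addition that $P=0$ almost everywhere. Then $\theta_\pm$ are parallel for almost every $t$. Both are nonzero: if $\psi_t^+=\psi_t^-$, this spinor would vanish on $\partial N_t$, and hence everywhere by (14) and (15). So both metrics $g_\pm$ are Ricci-flat.

Let $t\downarrow0$. Then $u_t\to1$ and $h_t\to h_0$ locally smoothly on $M_0$. So the metrics
$$g_\pm=\phi_\pm^{4/(n-2)}g,\qquad \phi_-=\tfrac12h_0,\quad \phi_+=1-\phi_-,$$
are Ricci-flat on $M_0$. In particular $R=0$, and (3) gives $m=m_A$.

The function $w=(\phi_+/\phi_-)^{2/(n-2)}$ is a proper map $M_0\to(1,\infty)$. It satisfies (24) for $\gamma=g_+$, with $\lambda>0$. Thus $\varrho=\sqrt{2w/\lambda}$ satisfies $|\nabla\varrho|=1$ and $\nabla^2\varrho^2=2g_+$. Its gradient flow identifies $(M_0,g_+)$ with a truncated cone
$$\big((\varrho_0,\infty)\times Y,\ d\varrho^2+\varrho^2g_Y\big),\qquad\varrho_0=\sqrt{2/\lambda},$$
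over a closed manifold $Y$.

The curvature of $g_+$ decays faster than quadratically, so the cone is flat. The end is simply connected at infinity, so $Y$ is the unit sphere. Since
$$\phi_+^{-1}=1+\phi_-/\phi_+=1+(\varrho_0/\varrho)^{n-2},$$
the metric $g$ is the Schwarzschild exterior, and its mass is $m=m_A$.

Conversely, that exterior has $R=0$ and $m=m_A$, so (3) forces $P=0$ almost everywhere. ∎

**Remark (the horizon is needed).** Bray and Zhang also ask whether asymptotically constant harmonic spinors exist on general asymptotically flat manifolds. Without a boundary they need not.

By Hitchin [Hi], some metric $\gamma$ on $S^3$ has a harmonic spinor that is nonzero at some point $o$. By the quaternionic structure, harmonic spinors then take every value at $o$. Let $G>0$ be smooth on $S^3\setminus\{o\}$ and equal to $\operatorname{dist}(o,\cdot)^{-1}$ near $o$. The metric $G^4\gamma$ is asymptotically flat of order $2$.

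Let $\psi$ be a bounded harmonic spinor for this metric. Then $G^2\psi=O(\operatorname{dist}(o,\cdot)^{-2})$ is $\gamma$-harmonic off $o$, so $D_\gamma(G^2\psi)=s\,\delta_o$ for some spinor $s$ at $o$. Pairing with the harmonic spinors of $\gamma$ gives $s=0$. Hence $G^2\psi$ is smooth, and $\psi\to0$ at infinity.
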